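\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title{Isoperimetric inequalities for moment determinants of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gram determinant of the monomials of degree at most $N$ on a set of given volume. For every $N\ge1$ we prove that in the plane its only minimizers are the ellipses. In dimension $n\ge3$ we obtain the corresponding result for sets with $n-2$ hyperplanes of symmetry, and we show that, among arbitrary bounded sets, ellipsoids are the only minimizers of the generating function of the logarithms of these determinants.
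\end{abstract}
\maketitle

\section{Introduction}

Many affine invariants of a set take their least value, for given volume, at the ellipsoids. One of the oldest examples is the determinant of the inertia matrix, which was treated by Blaschke \cite{Bla}. Up to a normalization this is the mean square volume of a random simplex with vertices in the set, or a power of the isotropic constant. Blaschke's inequality was extended to the other moments of the volume of a random simplex by Groemer \cite{Gro}, to non-convex sets by Pfiefer \cite{Pfi}, and to a large family of random convex sets by Paouris and Pivovarov \cite{PP}.

The inertia determinant is the Gram determinant of the monomials of degree at most one. Monomials of degree at most $N$ give the \emph{moment determinant} $D_N$, the analogue in several variables of the Hankel determinant. It is the partition function of the determinantal point process generated by the polynomials of degree at most $N$, and it measures the information carried by a uniform design in polynomial regression. Its growth as $N\to\infty$ has been studied in connection with the transfinite diameter, see \cite{BL}, and for the ball it was computed in \cite{BBL}.

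We ask whether Blaschke's inequality persists in each fixed degree, that is, whether ellipsoids minimize $D_N$ at given volume. On the real line this follows at once from Pólya's device of closing the gaps of a set \cite{Pol}. As far as we know, the answer was not known for any pair $n\ge2$, $N\ge2$. The proofs in \cite{Gro,Pfi,PP} rest on Steiner symmetrization, and on the fact that a determinant of degree one is linear in the heights of its points. This linearity is lost for $N\ge2$. In fact Steiner symmetrization can increase $D_2$, see Remark \ref{rk:steiner}.

In this paper we solve the problem in the plane, for all degrees and all measurable sets, and we characterize the cases of equality. In higher dimension we prove the inequality in each degree for sets with $n-2$ hyperplanes of symmetry. For arbitrary sets we prove it after summation over $N$ against any geometric sequence. We do not obtain the inequality in a single degree $N\ge2$ for arbitrary sets in dimension $n\ge3$.

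The proof works section by section. First we bound $D_N$ from below by a product of quantities obtained by solving least squares problems along lines, one coordinate at a time. The use of an ordering of the monomials for such purposes goes back to Zaharjuta \cite{Zah}. Then we compare each one-dimensional problem with the corresponding one for the ball, by means of the Knothe map \cite{Kno} and of Jensen's inequality. This step relies on the convexity of the logarithmic interaction under monotone maps, which was exploited for log-gases by Blower \cite{Blo} and by Ledoux and Popescu \cite{LP}. Each comparison leaves a term without a sign, linear in the logarithm of a derivative of the Knothe map. The main point is that these terms add up exactly to the logarithm of the Jacobian, which vanishes.

Section \ref{sec:results} contains the statements, and Section \ref{sec:background} the facts we need on orthogonal polynomials and on the Knothe map. The inequalities on the line are proved in Section \ref{sec:line} and are put together in Section \ref{sec:slicing}.

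\section{Statement of the main results}\label{sec:results}

Throughout, $n\ge2$, $\N=\{0,1,\dots\}$, $B^i$ is the open unit ball of $\R^i$ and $B=B^n$. We write $\Pol_N(\R^i)$ for the real polynomials of degree at most $N$. If $w\ge0$ is a function on $\R^i$ with finite moments up to order $2N$, we set
\[
D_N(w):=\det\Bigl(\int_{\R^i}x^{\alpha+\beta}\,w(x)\,dx\Bigr)_{|\alpha|,|\beta|\le N},
\]
and $D_N(E):=D_N(\chi_E)$ for a set $E\subset\R^n$. With $M=\binom{n+N}{n}$, the Cauchy--Binet formula gives
\[
D_N(E)=\frac1{M!}\int_{E^M}\Bigl(\det\bigl(z_l^{\alpha}\bigr)_{|\alpha|\le N,\,1\le l\le M}\Bigr)^2dz_1\cdots dz_M .
\]
For $N=1$ the inner determinant is, up to sign, $n!$ times the volume of the simplex with vertices $z_l$. For an invertible affine map $x\mapsto Ax+b$ one has
\begin{equation}\label{eq:affine}
D_N(AE+b)=|\det A|^{M\left(1+\frac{2N}{n+1}\right)}D_N(E).
\end{equation}
Thus all ellipsoids of a given volume have the same moment determinants. We denote by $E^*$ the centred ball with $|E^*|=|E|$, and we identify sets which differ by a null set.

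Our first result concerns the plane.

\begin{theorem}\label{thm:plane}
Let $E\subset\R^2$ be a bounded measurable set of positive area and let $N\ge1$. Then
\begin{equation}\label{eq:plane}
D_N(E)\ \ge\ D_N(E^*)=\prod_{d=0}^N\frac{|E|^{(d+1)^2}}{(2\pi)^{d(d+1)}\,(d+1)^{d+1}\prod_{j=0}^d\binom dj^2}\,.
\end{equation}
Equality holds if and only if $E$ is an ellipse.
\end{theorem}

In higher dimension we consider sets which, in some system of affine coordinates, are invariant under the reflections
\begin{equation}\label{eq:sym}
x_l\mapsto-x_l,\qquad l=2,\dots,n-1 .
\end{equation}
For $n=2$ this is no restriction, and for $n=3$ it asks for one plane of symmetry. It holds in every dimension for sets of revolution and for unconditional sets.

\begin{theorem}\label{thm:sym}
Let $E\subset\R^n$ be a bounded measurable set of positive volume, invariant under \eqref{eq:sym}, and let $N\ge1$. Then $D_N(E)\ge D_N(E^*)$, with equality if and only if $E$ is an ellipsoid.
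\end{theorem}

Both theorems extend to unbounded sets and to bounded densities. For $n=2$ this gives, in each degree, a sharp necessary condition on the moments of a function with values in $[0,1]$.

\begin{corollary}\label{cor:density}
Let $N\ge1$ and let $f:\R^n\to[0,1]$ be measurable, invariant under \eqref{eq:sym}, and such that $0<\int(1+|x|^{2N})f\,dx<\infty$. If $B_f$ is a ball of volume $\int f\,dx$, then $D_N(f)\ge D_N(B_f)$. Equality holds if and only if $f$ is a.e.\ the characteristic function of an ellipsoid.
\end{corollary}

No symmetry is needed if the degrees are weighted geometrically.

\begin{theorem}\label{thm:abel}
Let $E\subset\R^n$ be a bounded measurable set of positive volume and let $0<r<1$. Then
\begin{equation}\label{eq:abel}
\sum_{N=1}^\infty r^N\log\frac{D_N(E)}{D_N(E^*)}\ \ge\ 0 ,
\end{equation}
and the series converges absolutely. Equality holds if and only if $E$ is an ellipsoid.
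\end{theorem}

Dividing \eqref{eq:abel} by $r$ and letting $r\to0$ one recovers Blaschke's inequality. We expect that assumption \eqref{eq:sym} can be dropped from Theorem \ref{thm:sym}. Our proof needs it because certain Christoffel functions of the ball are monotone in their index only in steps of two, see Lemma \ref{lem:mono}.

\begin{remark}\label{rk:steiner}
Steiner symmetrization can increase $D_2$. Let $Q=[-1,1]^2$ and let $\kappa$ be the sum of the squares of an orthonormal basis of $\Pol_2(\R^2)$ in $L^2(Q)$. Using Legendre polynomials one finds
\[
16\,\kappa(0,y)=9+12y^2+5(3y^2-1)^2 ,
\]
so that $\kappa(0,0)=14/16>13/16=\kappa(0,y_0)$ for $y_0=1/\sqrt3$. Let $E$ be obtained from $Q$ by keeping, in the strip $\{|x|<\varepsilon\}$, only the points with $|y-y_0|<\delta$. Let $E^\sigma$ be its Steiner symmetral about the $x$-axis. Differentiating the determinant at $Q$ we get
\[
\log\frac{D_2(E^\sigma)}{D_2(E)}=2\varepsilon\int_{-\delta}^{\delta}\bigl(\kappa(0,y)-\kappa(0,y_0+y)\bigr)\,dy+o(\varepsilon).
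\]
This is positive if first $\delta$ and then $\varepsilon$ is chosen small.
\end{remark}

\section{Background}\label{sec:background}

By a \emph{weight} we mean a bounded non-negative Borel function with bounded support and positive integral. For a weight $w$ on $\R$ and $j\in\N$ let
\[
h_j(w):=\min\Bigl\{\int_\R p^2w\,dy:\ p\text{ monic of degree }j\Bigr\},
\]
and let $h_j(w):=0$ if $w=0$ a.e. The unique minimizer is the monic orthogonal polynomial of degree $j$. If $w$ is even, this polynomial has the parity of $j$. We refer to \cite{Sze} for these facts.

Let $I=(-1,1)$. For $a\ge0$ let $u_a(t):=(1-t^2)^a\chi_I(t)$, and let $p_j^a$ be the orthonormal polynomials of $u_a$. On $I$ we define
\begin{equation}\label{eq:sigmaomega}
\sigma_j^a:=(p_j^a)^2u_a,\qquad
\omega_j^a(t):=\int_{-1}^t(p_j^a)^2\,u_a'\quad(a>0),\qquad
\omega_j^0:=p_j^0(1)^2=\frac{2j+1}2 .
\end{equation}
For $a>0$ the function $(p_j^a)^2u_a'$ is odd, and it is non-negative on $(-1,0)$. Hence $\omega_j^a$ vanishes at $\pm1$ and $0\le\omega_j^a\le C_{j,a}u_a$. Two integrations by parts give $\int\omega_j^a=\int(t(p_j^a)^2)'u_a$. Thus, for all $a\ge0$,
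\begin{equation}\label{eq:mass}
\int_I\sigma_j^a=1,\qquad\int_I\omega_j^a=2j+1 .
\end{equation}

We parametrize balls by cubes. For every $i\ge1$ we use the same letter $S$ for the diffeomorphism of $I^i$ onto $B^i$ with components
\[
S_l(s):=s_l\prod_{m<l}(1-s_m^2)^{1/2}.
\]
Its Jacobian is $J_i(s)=\prod_{m\le i}(1-s_m^2)^{(i-m)/2}$. If $W(x):=1-|x|^2$, then $W(S(s))=\prod_m(1-s_m^2)$. For $a\ge0$ and $\beta\in\N^i$ put $b_l:=a+\beta_{l+1}+\dots+\beta_i+(i-l)/2$ and
\[
Q_\beta^a(S(s)):=\prod_{l=1}^i\Bigl(p_{\beta_l}^{b_l}(s_l)\prod_{m<l}(1-s_m^2)^{\beta_l/2}\Bigr).
\]
Then $Q^a_\beta$ is a polynomial of degree $|\beta|$, these polynomials are orthonormal in $L^2(B^i,W^a)$ (see \cite[\S5.2]{DX}), and
\begin{equation}\label{eq:product}
J_i(s)\,\bigl(W^a(Q_\beta^a)^2\bigr)(S(s))=\prod_{l=1}^i\sigma_{\beta_l}^{b_l}(s_l).
\end{equation}
The function $P_k^a:=\sum_{|\beta|=k}(Q_\beta^a)^2$ is given by Xu's formula (\cite{Xu}, \cite[\S5.2]{DX}): with $\lambda=a+i/2$,
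\begin{equation}\label{eq:xu}
P_k^a(x)=\frac{\Gamma(\lambda+1)}{\pi^{(i+1)/2}\,\Gamma(a+\frac12)}\,\frac{k+\lambda}{\lambda}\int_{-1}^1C_k^\lambda\bigl(|x|^2+tW(x)\bigr)(1-t^2)^{a-1/2}\,dt ,
\end{equation}
where $C_k^\lambda$ is the Gegenbauer polynomial. In particular $P_k^a$ is radial, and for fixed $a$ its supremum on $B^i$ grows at most polynomially in $k$.

We finally recall the Knothe map \cite{Kno}, with the cube as its domain. Let $E\subset\R^n$ be a bounded Borel set with $|E|=|B|$. For $x\in\R^i$ let $v_i(x)$ be the $(n-i)$-dimensional measure of the section $\{y:(x,y)\in E\}$, so that $v_0=|E|$ and $v_n=\chi_E$. Let $\nu_n:=J_n$, and let $\nu_i$ be its marginal density on $I^i$. We define $T_1,\dots,T_n$ in turn, with $T_l$ depending only on $s_1,\dots,s_l$, and for $s\in I^i$ we write $T(s)=(T_1(s),\dots,T_i(s))$. Given $s\in I^{l-1}$ with $v_{l-1}(T(s))>0$, and given $t\in I$, let $T_l(s,t)$ be the midpoint of the interval formed by the solutions $y$ of
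\[
\frac1{v_{l-1}(T(s))}\int_{-\infty}^yv_l(T(s),\eta)\,d\eta=\frac{\int_{-1}^tu_{(n-l)/2}}{\int_{-1}^1u_{(n-l)/2}} .
\]
By induction $T$ is defined a.e.\ on $I^l$ and carries $\nu_l\,ds$ to $v_l\,dx$. The function $T_l(s,\cdot)$ is strictly increasing, and it is odd if $E$ is invariant under $x_l\mapsto-x_l$. Preimages of null sets under it are null, so we may differentiate the last equation to get
\begin{equation}\label{eq:knothe}
\frac{v_l(T(s,t))}{v_{l-1}(T(s))}\,\partial_tT_l(s,t)=\frac{u_{(n-l)/2}(t)}{\int_{-1}^1u_{(n-l)/2}}\qquad\text{a.e. in }I^l .
\end{equation}
If $E=B$, then $T=S$.

\section{The one-dimensional inequalities}\label{sec:line}

We begin with a classical fact, proved by Pólya's argument \cite{Pol}.

\begin{lemma}\label{lem:polya}
If $A\subset\R$ is bounded and measurable, then for every $j\in\N$
\[
h_j(\chi_A)\ge(|A|/2)^{2j+1}h_j(u_0)\ge(|A|/8)^{2j+1}.
\]
\end{lemma}

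\begin{proof}
The function $F(y):=|A\cap(-\infty,y)|$ is $1$-Lipschitz and carries the Lebesgue measure on $A$ to the one on $[0,|A|]$. If $p$ is monic with roots $z_1,\dots,z_j$, then $|p(y)|\ge\prod_l|F(y)-F(\operatorname{Re}z_l)|$. Hence $h_j(\chi_A)\ge h_j(\chi_{[0,|A|]})$, which is the first inequality. The second follows from $h_j(u_0)=\frac{2}{2j+1}4^j\binom{2j}{j}^{-2}$.
\end{proof}

For a general weight we estimate products of the numbers $h_j$. Let $a\ge0$, let $w$ be a weight on $\R$, and let $\theta:I\to\R$ be strictly increasing. Assume that
\begin{equation}\label{eq:gtau}
g:=\log\frac{w\circ\theta}{u_a}\quad\text{and}\quad\tau:=\log\theta'\quad\text{belong to }L^1(I,u_a),
\end{equation}
where $\theta'$ is the pointwise derivative. We set
\begin{equation}\label{eq:ej}
e_j=e_j^a(w,\theta):=\log\frac{h_j(w)}{h_j(u_a)}-\int_I\sigma_j^a\,g-\int_I\omega_j^a\,\tau .
\end{equation}

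\begin{lemma}\label{lem:line}
Let $a>0$, let \eqref{eq:gtau} hold, and let $k\in\N$. Assume that either
\begin{enumerate}
\item[(i)] $K=\{0,1,\dots,k\}$, or
\item[(ii)] $K=\{j\in\N:\ j\le k,\ j\equiv k \bmod 2\}$, $w$ is even and $\theta$ is odd.
\end{enumerate}
Then $\sum_{j\in K}e_j\ge0$. If equality holds and $k\ge1$, then $\theta$ is affine. If equality holds and $\theta$ is affine, then $e_j=0$ for all $j\in\N$.
\end{lemma}

\begin{proof}
We drop the index $a$. Let $q$ be the number of elements of $K$, and let $V(y):=\det(y_l^j)_{j\in K,\,1\le l\le q}$ for $y\in\R^q$. In both cases the monomials $y^j$, $j\in K$, span the same space as the orthogonal polynomials of $w$, or of $u$, with degree in $K$. By the Cauchy--Binet formula we get Heine's identity
\begin{equation}\label{eq:heine}
\prod_{j\in K}h_j(w)=\frac1{q!}\int_{\R^q}V(y)^2\prod_{l}w(y_l)\,dy ,
\end{equation}
and the same identity for $u$. Let $\Ex$ be the expectation for the probability measure on $I^q$ with density proportional to $V(t)^2\prod_lu(t_l)$. Since $V$ is a multiple of $\det(p_j(t_l))$, orthonormality gives
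\begin{equation}\label{eq:onepoint}
\Ex\sum_l\varphi(t_l)=\sum_{j\in K}\int_I\sigma_j\,\varphi\qquad\text{for }\varphi\in L^1(I,u).
\end{equation}

Up to sign, $V$ is a product of linear forms $L$. In case (i) these are the forms $y_l-y_m$ with $l<m$. In case (ii) they are the forms $y_l-y_m$ and $y_l+y_m$ with $l<m$, together with the forms $y_l$ if $k$ is odd. According to these three types, let $I_L(t)$ be the interval joining $t_l$ to $t_m$, to $-t_m$, or to $0$. We denote by $[\varphi]_L$ the mean value of $\varphi$ on $I_L(t)$.

\step{1} We claim that
\begin{equation}\label{eq:loop}
\Ex\Bigl(\sum_l\varphi(t_l)+2\sum_L[\varphi]_L\Bigr)=\sum_{j\in K}\int_I\omega_j\,\varphi
\end{equation}
for every $\varphi\in L^1(I,u)$, with $\varphi$ even in case (ii). This is the usual integration by parts identity for a log-gas.

Both sides are integrals of $\varphi$ against finite positive measures, so it is enough to take $\varphi$ continuous on $[-1,1]$. Let $\xi(t):=\int_0^t\varphi$, which is odd in case (ii). Then
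\[
\sum_l\xi(t_l)\,\partial_l\log V(t)^2=2\sum_L\frac{L(\xi(t_1),\dots,\xi(t_q))}{L(t)}=2\sum_L[\varphi]_L .
\]
As $u(\pm1)=0$, the integral over $I^q$ of $\sum_l\partial_l\bigl(\xi(t_l)V^2\prod_mu(t_m)\bigr)$ vanishes. By \eqref{eq:onepoint}, the left-hand side of \eqref{eq:loop} therefore equals
\[
-\Ex\sum_l\frac{\xi u'}{u}(t_l)=-\sum_{j\in K}\int_I\xi\,p_j^2\,u'=-\sum_{j\in K}\int_I\xi\,\omega_j' .
\]
Since $\omega_j(\pm1)=0$, the claim follows.

\step{2} An increasing function satisfies $\theta(t')-\theta(t)\ge\int_t^{t'}\theta'$ for $t<t'$. By Jensen's inequality, and by the oddness of $\theta$ in case (ii), we have for each $L$
\begin{equation}\label{eq:quotient}
\frac{L(\theta(t_1),\dots,\theta(t_q))}{L(t)}\ge[e^\tau]_L\ge\exp\,[\tau]_L .
\end{equation}
Moreover $\int_\R\psi\ge\int_I(\psi\circ\theta)\,\theta'$ for every Borel function $\psi\ge0$. We use this in each variable in \eqref{eq:heine}, then apply \eqref{eq:quotient}, and then Jensen's inequality once more. This gives
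\begin{equation}\label{eq:jensen}
\prod_{j\in K}\frac{h_j(w)}{h_j(u)}\ \ge\ \Ex\,e^X\ \ge\ e^{\Ex X},\qquad X:=\sum_l(g+\tau)(t_l)+2\sum_L[\tau]_L .
\end{equation}
By \eqref{eq:onepoint} and \eqref{eq:loop}, $\Ex X=\sum_{j\in K}\int_I(\sigma_jg+\omega_j\tau)$. Hence $\sum_{j\in K}e_j\ge0$.

\step{3} Assume that equality holds. If $k\ge1$ there is at least one form $L$, and \eqref{eq:quotient} is an equality for a.e.\ $t$. Thus $\theta$ is affine on $I_L(t)$ for a.e.\ $t$. It follows that $\theta$ is affine on $I$; when $K=\{1\}$ we also use that $\theta$ is odd.

Now let $\theta$ be affine, so that $\tau$ is constant. Equality in the first inequality of \eqref{eq:jensen} forces $w=0$ a.e.\ outside $\theta(I)$. Equality in the second forces $X$, and hence $g$, to be constant. Therefore $h_j(w)=e^{g+(2j+1)\tau}h_j(u)$ for every $j$, and $e_j=0$ by \eqref{eq:mass}.
\end{proof}

\section{The slicing argument}\label{sec:slicing}

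The next lemma removes one variable. A weight on $\R^0$ is a positive number, and all its moment determinants are equal to that number.

\begin{lemma}\label{lem:slice}
Let $w$ be a weight on $\R^i\times\R$, $i\ge0$, and let $w_j(x):=h_j(w(x,\cdot))$. Then
\begin{equation}\label{eq:slice}
D_N(w)\ge\prod_{j=0}^ND_{N-j}(w_j).
\end{equation}
Equality holds if $w$ is a multiple of $W^a\chi_{B^{i+1}}$ with $a\ge0$. If equality holds for some $N\ge1$, then it also holds for $N=1$.
\end{lemma}

\begin{proof}
For $i=0$ equality always holds, so let $i\ge1$. Group the monomials $x^\alpha y^j$ according to increasing $j$. Block Gaussian elimination gives $D_N(w)=\prod_j\det G_j$, where $G_j$ is the matrix, in the monomial basis, of the quadratic form
\[
G_j(f):=\min_q\int\bigl(f(x)y^j+q(x,y)\bigr)^2w\,dx\,dy,\qquad f\in\Pol_{N-j}(\R^i).
\]
Here $q$ ranges over the elements of $\Pol_N(\R^{i+1})$ of degree less than $j$ in $y$. Integrating first in $y$, we see that $G_j(f)\ge\int f^2w_j\,dx$. This proves \eqref{eq:slice}, and shows that equality holds exactly when the two forms coincide for every $j$.

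If $w=W^a\chi_{B^{i+1}}$, the monic orthogonal polynomial of degree $j$ of $w(x,\cdot)$ is a constant multiple of $W(x)^{j/2}p_j^a(y/W(x)^{1/2})$. This is a polynomial of total degree $j$ in $(x,y)$. Its product with $f$ is therefore admissible in the minimum, and the two forms coincide.

Finally, assume equality for some $N\ge1$. On the set $Z:=\{w_0>0\}$, which has positive measure, let $b(x)$ be the barycentre of $w(x,\cdot)$. The equality of the forms for $j=1$ says that for each $f\in\Pol_{N-1}(\R^i)$ the product $fb$ agrees a.e.\ on $Z$ with an element of $\Pol_N(\R^i)$. Taking $f=1$ we find that $b$ is a polynomial, and taking $f=x_1^{N-1}$ that it has degree at most one. This is the condition for equality when $N=1$.
\end{proof}

From now on $E\subset\R^n$ is a bounded Borel set with $|E|=|B|$, and $v_i$, $\nu_i$, $T$ are as in Section \ref{sec:background}. For $\gamma\in\N^{n-i}$ we define a weight $w_\gamma$ on $\R^i$, by descending induction on $i$:
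\[
w_\emptyset:=\chi_E,\qquad w_{(j,\gamma)}(x):=h_j\bigl(w_\gamma(x,\cdot)\bigr).
\]
Thus $w_\gamma=v_i$ for $\gamma=0\in\N^{n-i}$, and $w_\alpha$ is a number for $\alpha\in\N^n$. We denote by $w_\gamma^0$ and $v_i^0$ the same objects for $B$. By scaling, $w^0_\gamma$ is a constant multiple of $W^{|\gamma|+(n-i)/2}\chi_{B^i}$. Applying Lemma \ref{lem:slice} in each variable, we get
\begin{equation}\label{eq:chain}
D_N(E)\ge\prod_{|\alpha|\le N}w_\alpha,\qquad D_N(B)=\prod_{|\alpha|\le N}w^0_\alpha .
\end{equation}

We shall need a rough bound. Let $E\cup B\subset[-R/2,R/2]^n$. There is $c>0$, depending only on $n$ and $R$, such that for $i<n$
\begin{equation}\label{eq:rough}
(c\,v_i)^{2|\gamma|+n-i}\le w_\gamma\le R^{2|\gamma|}v_i\qquad\text{for all }\gamma\in\N^{n-i}.
\end{equation}
The upper bound follows by testing with monomials. For $i=n-1$ the lower bound is Lemma \ref{lem:polya}. To pass from $i+1$ to $i$, apply that lemma to the set $\{y:v_{i+1}(x,y)\ge v_i(x)/(2R)\}$, which has measure at least $v_i(x)/(2R^n)$ when $v_i(x)>0$.

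For $\gamma\in\N^{n-i}$ and $1\le l\le n$ we put
\[
g_\gamma:=\log\frac{w_\gamma\circ T}{w^0_\gamma\circ S}\quad\text{on }I^i,\qquad
\tau_l:=\log\frac{\partial_lT_l}{\partial_lS_l}\quad\text{on }I^l .
\]
Note that $g_\emptyset=0$ a.e. By \eqref{eq:knothe}, applied to $E$ and to $B$,
\[
\tau_l=\log\frac{v_{l-1}\circ T}{v^0_{l-1}\circ S}-\log\frac{v_l\circ T}{v^0_l\circ S}.
\]
Since $|E|=|B|$, this gives
\begin{equation}\label{eq:jacobian}
\tau_1+\dots+\tau_n=0\qquad\text{a.e. in }I^n .
\end{equation}
Let $H:=1+\sum_i\bigl(|\log v_i\circ T|+|\log v_i^0\circ S|\bigr)$. Then $H\in L^1(I^n,\nu_n)$, because $v_i\log v_i$ and $v_i^0\log v_i^0$ are integrable. By \eqref{eq:rough}, which holds for $B$ as well,
\begin{equation}\label{eq:integrable}
|g_\gamma|\le C(1+|\gamma|)H,\qquad|\tau_l|\le H .
\end{equation}

Let $0\le i\le n-1$, $\gamma\in\N^{n-i-1}$ and $a=|\gamma|+(n-i-1)/2$. By \eqref{eq:integrable} and Fubini's theorem, for a.e.\ $s\in I^i$ the weight $w_\gamma(T(s),\cdot)$ and the map $T_{i+1}(s,\cdot)$ satisfy \eqref{eq:gtau}. We set
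\[
e_{j,\gamma}(s):=e_j^a\bigl(w_\gamma(T(s),\cdot),\,T_{i+1}(s,\cdot)\bigr).
\]
For $E=B$ the weight is a rescaled multiple of $u_a$ and the map is the rescaling, so this quantity vanishes by \eqref{eq:mass}. Subtracting \eqref{eq:ej} for $B$ from \eqref{eq:ej} for $E$, we find
\begin{equation}\label{eq:step}
e_{j,\gamma}(s)=g_{(j,\gamma)}(s)-\int_I\sigma_j^a(t)\,g_\gamma(s,t)\,dt-\int_I\omega_j^a(t)\,\tau_{i+1}(s,t)\,dt .
\end{equation}

We are going to add up these identities. The next lemma shows that all the functions $\tau_l$ then appear with the same density. For $\alpha\in\N^n$ we write $a_l=a_l(\alpha):=\alpha_{l+1}+\dots+\alpha_n+(n-l)/2$.

\begin{lemma}\label{lem:omega}
For $d\in\N$ let $\Lambda_d$ be the constant value on $\partial B$ of the polynomial $P_d^0$ in $n$ variables. Then for $l=1,\dots,n$
\[
\Omega_{l,d}(s):=\sum_{|\alpha|=d}\omega_{\alpha_l}^{a_l}(s_l)\prod_{m<l}\sigma_{\alpha_m}^{a_m}(s_m)=\Lambda_d\,\nu_l(s)\qquad\text{on }I^l .
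\]
\end{lemma}

\begin{proof}
We use descending induction on $l$. For $l=n$ we have $a_n=0$, and $\omega^0_j$ is the limit of $\sigma_j^0(t)$ as $t\to1$. We sum \eqref{eq:product}, with $i=n$ and $a=0$, over the multi-indices of length $d$, and let $s_n\to1$. As $J_n$ does not depend on $s_n$, we get $\Omega_{n,d}=\Lambda_dJ_n=\Lambda_d\nu_n$.

Let $l<n$ and assume the claim for all $k>l$. Integrating it in $s_{l+1},\dots,s_k$ and using \eqref{eq:mass}, we obtain
\[
\sum_{|\alpha|=d}(2\alpha_k+1)\prod_{m\le l}\sigma_{\alpha_m}^{a_m}(s_m)=\Lambda_d\,\nu_l(s),\qquad k=l+1,\dots,n .
\]
Now $\sum_{k>l}(2\alpha_k+1)=2a_l>0$, and $(\omega_j^a)'(t)=-2at(1-t^2)^{-1}\sigma_j^a(t)$ by \eqref{eq:sigmaomega}. Therefore
\[
\partial_l\Omega_{l,d}=-\frac{s_l}{1-s_l^2}\sum_{|\alpha|=d}2a_l\prod_{m\le l}\sigma_{\alpha_m}^{a_m}(s_m)
=-\frac{(n-l)s_l}{1-s_l^2}\,\Lambda_d\,\nu_l=\Lambda_d\,\partial_l\nu_l .
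\]
Both $\Omega_{l,d}$ and $\nu_l$ tend to $0$ as $s_l\to-1$, and the claim follows.
\end{proof}

Let $(c_d)_{d\in\N}$ be a non-negative sequence which decays exponentially. We define functions $\rho_{i,d}$ on $I^i$ by
\begin{equation}\label{eq:rho}
\rho_{0,d}:=c_d,\qquad\rho_{i+1,d}(s,t):=\sum_{j\ge0}\rho_{i,j+d}(s)\,\sigma_j^{d+(n-i-1)/2}(t).
\end{equation}
They do not depend on $E$. By \eqref{eq:product}, for $i\ge1$,
\begin{equation}\label{eq:rhoball}
\rho_{i,d}(s)=J_i(s)\,W(x)^a\sum_{k\ge0}c_{k+d}\,P_k^a(x),\qquad x=S(s),\quad a=d+\frac{n-i}2 .
\end{equation}
In particular $\rho_{i,d}>0$ whenever $c_d>0$.

\begin{proposition}\label{prop:identity}
With the above notation,
\begin{equation}\label{eq:identity}
\sum_{\alpha\in\N^n}c_{|\alpha|}\log\frac{w_\alpha}{w_\alpha^0}
=\sum_{i=0}^{n-1}\ \sum_{\gamma\in\N^{n-i-1}}\int_{I^i}\ \sum_{j\ge0}\rho_{i,j+|\gamma|}\,e_{j,\gamma}\;ds ,
\end{equation}
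where there is no integration for $i=0$. All sums and integrals converge absolutely.
\end{proposition}

\begin{proof}
For $0\le i\le n$ let
\[
\Phi_i:=\sum_{\gamma\in\N^{n-i}}\int_{I^i}\rho_{i,|\gamma|}\,g_\gamma\,ds
=\sum_{\alpha\in\N^n}c_{|\alpha|}\int_{I^n}g_{(\alpha_{i+1},\dots,\alpha_n)}\,(Q^0_\alpha\circ S)^2\,\nu_n\,ds .
\]
The second expression comes from \eqref{eq:product} and \eqref{eq:mass}. It converges absolutely by \eqref{eq:integrable}, since $\sup_B(Q_\alpha^0)^2$ grows at most polynomially in $|\alpha|$. For the same reason $\Lambda:=\sum_dc_d\Lambda_d$ is finite. The left-hand side of \eqref{eq:identity} is $\Phi_0$, while $\Phi_n=0$.

Multiply \eqref{eq:step} by $\rho_{i,j+|\gamma|}(s)$, integrate, and sum over $j$ and $\gamma$. By \eqref{eq:rho}, the first two terms on the right give $\Phi_i-\Phi_{i+1}$. In the third, $\tau_{i+1}$ is integrated against a sum of non-negative functions, equal to $\sum_dc_d\Omega_{i+1,d}$. By Lemma \ref{lem:omega} this sum is $\Lambda\nu_{i+1}$. Hence the $i$-th term on the right of \eqref{eq:identity} equals
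\[
\Phi_i-\Phi_{i+1}-\Lambda\int_{I^n}\tau_{i+1}\,\nu_n\,ds .
\]
We conclude by summing over $i$ and using \eqref{eq:jacobian}.
\end{proof}

Lemma \ref{lem:line} controls only partial sums of the $e_{j,\gamma}$, so we need some monotonicity of their coefficients.

\begin{lemma}\label{lem:mono}
Let $1\le i\le n$ and $d\in\N$.
\begin{enumerate}
\item[(i)] If $c_k=1$ for $k\le N$ and $c_k=0$ for $k>N$, then $\rho_{i,d+2}\le\rho_{i,d}$.
\item[(ii)] If $c_k=r^k$ with $0<r<1$, then $\rho_{i,d+1}<\rho_{i,d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $d+2\le N$, since otherwise $\rho_{i,d+2}=0$. By \eqref{eq:rhoball} and the Cauchy--Schwarz inequality,
\[
\frac{\rho_{i,d}(s)}{J_i(s)}=\max_{0\ne p\in\Pol_{N-d}(\R^i)}\frac{W(x)^a\,p(x)^2}{\int_{B^i}W^ap^2}\,.
\]
Restricting the maximum to $p=Wq$, with $q\in\Pol_{N-d-2}(\R^i)$, gives $\rho_{i,d+2}(s)/J_i(s)$.

(ii) We use the classical formulas
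\[
\sum_{k\ge0}\frac{k+\lambda}\lambda\,C_k^\lambda(\zeta)\,r^k=\frac{1-r^2}{(1-2r\zeta+r^2)^{\lambda+1}}
=\frac{1-r^2}{\Gamma(\lambda+1)}\int_0^\infty z^\lambda e^{-(1-2r\zeta+r^2)z}\,dz
\]
and, for the modified Bessel function $\mathsf I_a$,
\begin{equation}\label{eq:bessel}
\int_{-1}^1e^{zt}(1-t^2)^{a-1/2}\,dt=\sqrt\pi\,\Gamma(a+\tfrac12)\,(2/z)^a\,\mathsf I_a(z).
\end{equation}
Inserting them in \eqref{eq:xu} and \eqref{eq:rhoball}, we get
\[
\frac{\rho_{i,d}(s)}{J_i(s)}=\frac{1-r^2}{\pi^{i/2}\,r^{(n-i)/2}}\int_0^\infty z^{i/2}\,e^{-(1-2r|x|^2+r^2)z}\;\mathsf I_a\bigl(2rW(x)z\bigr)\,dz .
\]
The right-hand side depends on $d$ only through the order $a=d+(n-i)/2$. Since $(z^{-a}\mathsf I_a)'=z^{-a}\mathsf I_{a+1}$, formula \eqref{eq:bessel} shows that $\mathsf I_{a+1}(z)/\mathsf I_a(z)$ is a weighted mean of $t$ over $(-1,1)$. Hence $\mathsf I_{a+1}<\mathsf I_a$ on $(0,\infty)$, which proves (ii).
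\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sym} and \ref{thm:abel}]
By \eqref{eq:affine}, ellipsoids give equality and we may assume $|E|=|B|$. We may also assume that $E$ is a Borel set and, for Theorem \ref{thm:sym}, that it is invariant under \eqref{eq:sym} in the standard coordinates. We take $(c_k)$ as in Lemma \ref{lem:mono}(i) for Theorem \ref{thm:sym}, and as in Lemma \ref{lem:mono}(ii) for Theorem \ref{thm:abel}.

\step{1} Let $\Phi$ be the left-hand side of \eqref{eq:identity}. By \eqref{eq:chain} we have, in the two cases respectively,
\begin{equation}\label{eq:reduction}
\log\frac{D_N(E)}{D_N(B)}\ge\Phi,\qquad\qquad
\sum_{N\ge0}r^N\log\frac{D_N(E)}{D_N(B)}\ge\frac{\Phi}{1-r}.
\end{equation}
In the series the term $N=0$ vanishes. The series converges absolutely, because $|\log D_N(E)|$ and $|\log D_N(B)|$ grow at most polynomially in $N$. This follows from \eqref{eq:chain}, \eqref{eq:rough} and Hadamard's inequality.

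\step{2} We show that for all $i$ and $\gamma$, and for a.e.\ $s$,
\begin{equation}\label{eq:positive}
\sum_{j\ge0}\rho_{i,j+|\gamma|}(s)\,e_{j,\gamma}(s)\ge0 .
\end{equation}
By Proposition \ref{prop:identity} this gives $\Phi\ge0$, and both inequalities follow from \eqref{eq:reduction}. Write $\rho_j$ and $e_j$ for the two factors in \eqref{eq:positive}.

Let first $i=n-1$. Then $a=0$, the weight is the characteristic function of a section $A$ of $E$, and $\partial_nT_n=|A|/2$ a.e.\ by \eqref{eq:knothe}. Thus
\[
e_j=\log\frac{h_j(\chi_A)}{(|A|/2)^{2j+1}h_j(u_0)},
\]
which is non-negative for each $j$ by Lemma \ref{lem:polya}.

If $i\le n-2$, then $a>0$ and Lemma \ref{lem:line} applies. The sequence $(\rho_j)$ is non-increasing when $i=0$, and by Lemma \ref{lem:mono}(ii) it is so for every $i$ in the case of Theorem \ref{thm:abel}. In these cases we sum by parts:
\begin{equation}\label{eq:parts1}
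\sum_{j\le m}\rho_je_j=\sum_{k\le m}(\rho_k-\rho_{k+1})\sum_{j\le k}e_j+\rho_{m+1}\sum_{j\le m}e_j .
\end{equation}
Every term on the right is non-negative by Lemma \ref{lem:line}(i), and we let $m\to\infty$.

There remains the range $1\le i\le n-2$ in Theorem \ref{thm:sym}. Here $E$ is invariant under $x_{i+1}\mapsto-x_{i+1}$, so $w_\gamma(T(s),\cdot)$ is even and $T_{i+1}(s,\cdot)$ is odd. Only finitely many $\rho_j$ are non-zero, and
\begin{equation}\label{eq:parts2}
\sum_{j\ge0}\rho_je_j=\sum_{k\ge0}(\rho_k-\rho_{k+2})\sum_{\substack{j\le k\\ j\equiv k\bmod2}}e_j .
\end{equation}
Every term on the right is non-negative by Lemma \ref{lem:mono}(i) and Lemma \ref{lem:line}(ii).

\step{3} Assume that equality holds in one of the two theorems. Then $\Phi=0$, and \eqref{eq:positive} is an equality for all $i$, $\gamma$ and a.e.\ $s$. We claim that
\begin{equation}\label{eq:low}
e_{j,\gamma}=0\ \text{ a.e.}\qquad\text{whenever }j+|\gamma|\le1 .
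\end{equation}
For $i=n-1$ this holds because all the $e_j$ are non-negative and $\rho_0,\rho_1>0$.

Let $i\le n-2$ and $|\gamma|\le1$. Choose $k=N-|\gamma|$ in the case of Theorem \ref{thm:sym}, and $k=1$ in the case of Theorem \ref{thm:abel}. The coefficient of the $k$-th partial sum in \eqref{eq:parts1} or \eqref{eq:parts2} is then strictly positive. Hence that partial sum vanishes. For $\gamma=0$ we have $k\ge1$, so Lemma \ref{lem:line} shows that $T_{i+1}(s,\cdot)$ is affine. The last assertion of the same lemma now gives $e_{j,\gamma}(s)=0$ for all $j$ and all $|\gamma|\le1$. This proves \eqref{eq:low}.

We apply Proposition \ref{prop:identity} again, this time with the sequence $(1,1,0,0,\dots)$. By \eqref{eq:low} its right-hand side vanishes, so that
\[
\prod_{|\alpha|\le1}w_\alpha=\prod_{|\alpha|\le1}w_\alpha^0=D_1(B).
\]
On the other hand, equality in \eqref{eq:reduction} implies equality in \eqref{eq:chain} for some $N\ge1$. Hence \eqref{eq:slice} is an equality, for this $N$, for each of the weights $v_1,\dots,v_n$. By Lemma \ref{lem:slice} the same is true for $N=1$, while for $N=0$ it is true for every weight. Therefore
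\[
D_1(E)=\prod_{|\alpha|\le1}w_\alpha=D_1(B).
\]

We are left with the classical case of degree one. After a volume preserving affine map, $E$ has its barycentre at the origin and a scalar inertia matrix. Then $D_1(E)=|E|\bigl(\frac1n\int_E|x|^2\,dx\bigr)^n$, so that $\int_E|x|^2\,dx=\int_B|x|^2\,dx$. As $|E|=|B|$, the non-negative function $(|x|^2-1)(\chi_E-\chi_B)$ has integral zero, and $E=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
The inequality and its equality cases are Theorem \ref{thm:sym} for $n=2$. It remains to compute $D_N(B^2)$. With $z=x_1+\mathrm ix_2$, the Zernike polynomials with leading terms $z^j\bar z^{d-j}$, $0\le j\le d$, are orthogonal on the unit disc, and their squared norms are $\frac\pi{d+1}\binom dj^{-2}$. In degree $d$, the change of basis from the real monomials to the monomials $z^j\bar z^{d-j}$ has a determinant of modulus $2^{d(d+1)/2}$. Hence
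\[
D_N(B^2)=\prod_{d=0}^N2^{-d(d+1)}\Bigl(\frac\pi{d+1}\Bigr)^{d+1}\prod_{j=0}^d\binom dj^{-2}.
\]
Passing from $B^2$ to $E^*$ multiplies the $d$-th factor by $(|E|/\pi)^{(d+1)^2}$, which gives \eqref{eq:plane}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
Let $q_1,\dots,q_M$ be an orthonormal basis of $\Pol_N(\R^n)$ in $L^2(f\,dx)$, and let $\kappa:=\sum_lq_l^2$. The polynomial $\kappa$ does not depend on the basis, so it is invariant under \eqref{eq:sym}. It tends to infinity at infinity, and its level sets are null. We can therefore choose $t$ so that the bounded set $E:=\{\kappa<t\}$ has volume $\int f\,dx$. Let $G$ be the Gram matrix of the $q_l$ in $L^2(E)$. Then
\[
\log\frac{D_N(E)}{D_N(f)}=\log\det G\le\operatorname{tr}G-M=\int\kappa\,(\chi_E-f)\,dx=\int(\kappa-t)(\chi_E-f)\,dx\le0 ,
\]
and the last inequality is strict unless $f=\chi_E$ a.e. The conclusion follows from Theorem \ref{thm:sym} applied to $E$.
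\end{proof}

\end{document}
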